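\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Co}{\mathsf C}
\newcommand{\Si}{\mathsf S}
\newcommand{\Ta}{\mathsf T}
\newcommand{\HH}{\mathbf H^2}

\begin{document}

\title{A Short Proof of McShane's Identity for Hyperbolic Cone-Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Wong and Zhang extended McShane's identity to hyperbolic
surfaces with cusps, geodesic boundary and cone points of angle at
most $\pi$. We give a short proof of their theorem, cone angles
equal to $\pi$ included. Slitting the surface at its cone points
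reduces the construction of the pairs of pants to the smooth case,
Poincar\'e recurrence takes the place of the Birman--Series theorem,
and one inner product gives all the gap functions.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

The subject begins with a formula from McShane's thesis.

\begin{thm}[McShane \cite{McS91}]\label{thm:torus}
The lengths $|\gamma|$ of the simple closed geodesics on a
hyperbolic torus with one cusp satisfy
\[
\sum_\gamma \frac{1}{1+\exp|\gamma|}=\frac12 .
\]
\end{thm}

McShane \cite{McS98} went on to treat all cusped surfaces, and
Mirzakhani \cite{Mir} treated surfaces with geodesic boundary. Tan,
Wong and Zhang \cite{TWZ} allowed cone points as well. We recall
their terminology in order to state their result.

\begin{defn}
A {\bf compact hyperbolic cone-surface} $M$ is a connected orientable
hyperbolic surface of finite area with finitely many cusps, cone
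points and closed boundary geodesics. These are its {\bf geometric
boundary components}, and $\Delta M$ is their union. We regard cusps
as punctures and cone points as points of $M$.
\end{defn}

\begin{defn}
A {\bf generalized simple closed geodesic} is one of the following:
a simple closed geodesic in $M-\Delta M$; a simple geodesic arc
between two cone points of angle $\pi$, run through once in each
direction; or a geometric boundary component. The first two kinds are
called {\bf interior}. The length of the second kind is twice that
of the arc.
\end{defn}

Fix a geometric boundary component $\Delta_0$. Two generalized simple
closed geodesics $\alpha,\beta$ {\bf bound an embedded pair of pants}
with $\Delta_0$ if a component $P$ of
$M-(\Delta M\cup\alpha\cup\beta)$ is a thrice punctured sphere with
ends $\Delta_0,\alpha,\beta$. We allow $\alpha=\beta$, as happens on
a torus. The pair $\{\alpha,\beta\}$ and the set $P$ determine each
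other. As in \cite{TWZ}, we assume that $M$ is not itself a pair of
pants, so at least one of $\alpha,\beta$ is interior. Put
\[
L=\begin{cases}
\theta_0&\text{if $\Delta_0$ is a cone point of angle $\theta_0$,}\\
1&\text{if $\Delta_0$ is a cusp,}\\
l_0&\text{if $\Delta_0$ is a boundary geodesic of length $l_0$.}
\end{cases}
\]

\begin{thm}[Tan--Wong--Zhang {\cite[Theorem 1.8]{TWZ}}]\label{thm:main}
If every cone angle of the compact hyperbolic cone-surface $M$ lies
in $(0,\pi]$, then
\[
\sum \Gap(\Delta_0;\alpha,\beta)=\frac L2 .
\]
The sum runs over the unordered pairs $\{\alpha,\beta\}$ which bound
an embedded pair of pants with $\Delta_0$, and $\Gap$ is the function
given in \S\ref{s:def}.
\end{thm}

The proof in \cite{TWZ} realizes simple curves and arcs by geodesics
through a limiting argument, classifies the gaps between simple rays,
computes their widths case by case, and extends the Birman--Series
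theorem \cite{BS} to cone-surfaces. Bridgeman and Tan
\cite[\S4.2]{BT} describe a more economical scheme: stop each ray
from $\Delta_0$ when it meets itself or the boundary, cut along it,
and take the convex core of what remains. They carry this out for
geodesic boundary. For cusps and cone points they appeal to the
Birman--Series theorem and its extension in \cite{TWZ}.

We adopt their scheme and complete it with three short arguments.

\begin{itemize}
\item[(i)] A slit ending at a cone point of angle at most $\pi$ turns
that point into a convex corner. So the pairs of pants can be found
on smooth surfaces, and no minimizing sequence of closed curves has
to be controlled near a cone point.
\item[(ii)] All the gap functions come from one equation,
(\ref{eq:inner}) below.
\item[(iii)] If the simple rays had positive measure, Poincar\'e
recurrence would make one of them dense in an open set, which is
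impossible. This needs no coding or counting of simple arcs, and no
ergodicity.
\end{itemize}

The use of asymptotic geodesics in (iii) goes back to Hopf
\cite{Hopf}. Its closest precedent here is
\cite[Theorem 5.3]{BPT}, where Basmajian, Parlier and Tan work in the
unit tangent bundle to show that almost every orthogonal ray leaves
the complement of certain collars about $\Delta M$. The collar of a
cone point of angle $\pi$ is empty, so that result does not reach,
for instance, the sphere with six such points. Our argument does not
need a region for the rays to fall into. Among other proofs, those of
Bowditch \cite{Bow} and Schmidt--Sheingorn \cite{SS} avoid the
Birman--Series theorem for Theorem \ref{thm:torus}, while those of
Goodman-Strauss--Rieck \cite{GR} and Labourie--Tan \cite{LT} for
cusped surfaces of any genus rely on it.

\section{{\bf The plan of the paper}}\label{s:plan}

We write down the gap functions in \S\ref{s:def}, construct the pairs
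of pants in \S\S\ref{s:slit}--\ref{s:sort}, and measure the gaps in
\S\ref{s:measure}. The recurrence argument is in \S\ref{s:rec}.
Theorem \ref{thm:main} is proved in \S\ref{s:proof}, and its complex
form is deduced in \S\ref{s:complex}.

Besides Poincar\'e recurrence and the elementary theory of curves on
smooth surfaces, we use three standard facts. A boundary made of
geodesic polygons is called \emph{convex} if all its interior angles
are at most $\pi$. A \emph{corner} is a vertex of angle less than
$\pi$. Ideal vertices are allowed, and are corners of angle $0$.

\begin{itemize}
\item[(GB)] (Gauss--Bonnet.) If a geodesic polygon bounds a disc
without cone points, its exterior angles add up to more than $2\pi$.
No annulus without cone points has a closed geodesic at one end and a
closed geodesic, cusp or cone point at the other.
\item[(C)] The universal cover of a complete hyperbolic surface with
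convex boundary and no cone points is a closed convex subset of $\HH$
(see \cite[\S1.4]{Bu}).
\item[(B)] If two transverse simple proper arcs cross, but can be
made disjoint by an isotopy with sliding endpoints, then a subarc of
one and a subarc of the other bound a disc, either alone or together
with an arc of the boundary \cite[\S1.2.7]{FM}.
\end{itemize}

\section{{\bf Writing down the gap functions}}\label{s:def}

Let $\lambda=L/2$. According as $\Delta_0$ is a cone point, a cusp or
a boundary geodesic, let
\[
(\Co(x),\Si(x))=(\cos x,\sin x),\qquad (1,x),\qquad(\cosh x,\sinh x),
\]
and put $\Ta=\Si/\Co$. Define
\begin{align*}
G(a,b)&=2\,\Ta^{-1}\!\left(\frac{\Si(\lambda)}{\Co(\lambda)+e^{a+b}}\right),\\
Y(a,b)&=\Ta^{-1}\!\left(\frac{\Si(\lambda)\sinh b}{\cosh a+\Co(\lambda)\cosh b}\right).
\end{align*}

Let $P$ have ends $\Delta_0,\alpha,\beta$, with $\beta$ interior, and
put $b=|\beta|/2$. Put $a=|\alpha|/2$ if $\alpha$ is interior or a
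boundary geodesic, $a=0$ if it is a cusp, and $a=i\varphi/2$ if it is
a cone point of angle $\varphi$. Then $\cosh a\ge0$. Since $P$ has
positive area, $\Delta_0$ and $\alpha$ are not both cone points of
angle $\pi$. So the denominator in $Y(a,b)$ is positive, and
$0<Y(a,b)<\lambda$. The gap function is
\begin{equation}\label{eq:gap}
\Gap(\Delta_0;\alpha,\beta)=
\begin{cases}
G(a,b)&\text{if $\alpha$ is interior,}\\
\lambda-Y(a,b)&\text{if $\alpha$ is a geometric boundary component.}
\end{cases}
\end{equation}
This is the list in \cite[\S3]{TWZ}, where the function is written
$\Gap'$ when $\Delta_0$ is a cusp.

\begin{lem}\label{lem:alg}
For real $a\ge0$ and $b>0$ we have $G(a,b)+Y(a,b)+Y(b,a)=\lambda$.
\end{lem}

\begin{proof}
Suppose $\Ta=\tanh$. Then
\[
e^{2Y(a,b)}=\frac{\cosh a+\cosh(\lambda+b)}{\cosh a+\cosh(\lambda-b)}
=\frac{\cosh\frac{a+b+\lambda}2\,\cosh\frac{\lambda+b-a}2}
{\cosh\frac{a+b-\lambda}2\,\cosh\frac{\lambda+a-b}2}.
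\]
Multiplying by the same expression with $a,b$ exchanged gives
\[
e^{Y(a,b)+Y(b,a)}=\frac{\cosh\frac{a+b+\lambda}2}{\cosh\frac{a+b-\lambda}2}
=e^{\lambda}\,\frac{e^{a+b}+e^{-\lambda}}{e^{a+b}+e^{\lambda}}
=e^{\lambda-G(a,b)} .
\]
Analytic continuation in $\lambda$ along $[0,i\pi/2]$ gives the cone
case. The terms linear in $\lambda$ give the cusp case.
\end{proof}

\section{{\bf Straightening convex polygons by slitting}}\label{s:slit}

In this section $N$ is a complete connected hyperbolic cone-surface
of finite area, with cone angles at most $\pi$ and convex boundary. A
boundary polygon without corners counts as a boundary geodesic.

\begin{defn}
Let $c$ be a boundary polygon of $N$ with a corner. A {\bf sleeve} of
$c$ is an open annulus in the interior of $N$, free of cone points,
which has $c$ as one end and a generalized simple closed geodesic
$\alpha$ as the other, and which is disjoint from $\alpha$.
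\end{defn}

\begin{lem}\label{lem:sleeve}
Suppose that $N$ is not a disc without cone points. Then each
boundary polygon with a corner has exactly one sleeve, and the
sleeves of different polygons are disjoint.
\end{lem}

\begin{proof}
\emph{Existence.} After cutting off any ideal vertices by short
geodesic segments, we may assume that $\partial N$ is compact. We use
induction on the number of cone points.

The case of no cone points is classical (compare
\cite[Theorem 1.6.6]{Bu}), and we recall the reason. The curve $c$ is
essential. By (C), the universal cover contains the axis of the
holonomy of $c$, or a horoball if that holonomy is parabolic. So $c$
is homotopic in $N$ to a simple closed geodesic $\alpha$ or to a
cusp. By convexity $\alpha$ is either in the interior or a boundary
component without corners, so it misses $c$. Disjoint homotopic
essential simple closed curves bound an annulus, and this is the
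sleeve.

If $N$ is a disc with a single cone point $p$, then $N-(c\cup\{p\})$
is a sleeve. In the remaining cases we choose a slit $\sigma$:
\begin{itemize}
\item if there are several cone points, $\sigma$ is a shortest path
between two distinct ones;
\item if there is just one, $\sigma$ is a shortest non-contractible
loop based at it.
\end{itemize}
Being shortest, $\sigma$ is a simple geodesic which meets cone points
only at its ends. By convexity it misses $\partial N$. Cut along
$\sigma$, and let $N'$ be the component containing $c$. The cone
points on $\sigma$ have become boundary vertices of angle at most
$\pi$. Hence $N'$ has convex boundary and fewer cone points. It is
not a disc, as it has at least two boundary components. By induction
$c$ has a sleeve in $N'$.

This is also a sleeve in $N$. Indeed, a polygon created by the cut
has no corners only when $\sigma$ joins two cone points of angle
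$\pi$, and it is then a generalized simple closed geodesic of $N$.

\emph{Uniqueness and disjointness.} Let $A,A'$ be sleeves of $c,c'$,
with other ends $\alpha,\alpha'$. We claim that $\alpha'$ misses $A$.
This is clear unless $\alpha'$ is interior. In that case $\alpha'$
misses $c$, so a component of $\alpha'\cap A$ is either a simple
closed geodesic or a simple geodesic arc with both ends on $\alpha$.
The first would bound a disc, or an annulus together with $\alpha$.
The second would cut off a disc with at most two vertices. All of
these contradict (GB).

Thus $A$ misses the frontier of $A'$, and likewise $A'$ misses that
of $A$. So $A$ and $A'$ are equal or disjoint. If $c=c'$ they overlap
near $c$, and are equal. If $c\ne c'$ they are not equal, since only
one end of a sleeve has corners.
\end{proof}

\section{{\bf Sorting the $\Delta_0$-geodesics by pairs of pants}}\label{s:sort}

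Consider the unit speed geodesic rays $r_x(t)$ which leave
$\Delta_0$, perpendicularly if it is a boundary geodesic. The
parameter $x\in\mathbf R/L\mathbf Z$ is the angle at the cone point,
the length along the boundary geodesic, or the normalized length
along a small horocycle about the cusp. Time $t=0$ is at $\Delta_0$
or on that horocycle. Neighbouring rays diverge, so the pairs $(x,t)$
for which $r_x$ first runs into a cone point at time $t>0$ are
isolated. We discard these countably many $x$.

We {\bf stop} $r_x$ the first time it meets its own past or arrives
at $\partial M$. If this happens, we write $\Gamma_x$ for the stopped
ray. The meeting is transverse, since $r_x$ can neither reverse its
direction nor close up. We say that a pair of pants $P$ with ends
$\Delta_0,\alpha,\beta$ {\bf contains} $\Gamma_x$ if $\Gamma_x$
misses those of $\alpha,\beta$ which are interior.

\begin{prop}\label{prop:unique}
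Each stopped ray is contained in exactly one embedded pair of pants
with end $\Delta_0$.
\end{prop}

\begin{proof}
Let $K$ be the union of $\Delta_0$, $\Gamma_x$, and the boundary
geodesic on which $\Gamma_x$ stops, if there is one. As $M$ is
orientable, a thin neighbourhood of $K$ is a topological pair of
pants. Cutting $M$ along $K$ produces two new boundary polygons, or
only one if $\Gamma_x$ stops on a boundary geodesic other than
$\Delta_0$.

At the stopping point the cut creates two corners, of angles $\psi$
and $\pi-\psi$, and each new polygon has at least one of them. At
$\Delta_0$ it creates two right angles, an ideal vertex, or an angle
$\theta_0\le\pi$. So the new polygons are convex, and their exterior
angles total at most $\pi+\pi$. (If the ray stops at its own initial
point there are three corners, with exterior angles totalling $2\pi$,
and the same conclusions hold.) By (GB), no component of the cut
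surface is a disc without cone points. Lemma \ref{lem:sleeve} now
gives disjoint sleeves for the new polygons. Their union with
$K-\Delta M$ is an embedded pair of pants containing $\Gamma_x$.

Conversely, let $P$ be any pair of pants containing $\Gamma_x$. Since
$P$ is planar, each new polygon bounds its own component of $P-K$,
and this is a disc with some punctures. We have just seen that there
is at least one puncture in each. The number of ends of $P$ outside
$K$ equals the number of new polygons, so there is exactly one in
each. Hence the components of $P-K$ are sleeves, and $P$ is unique by
Lemma \ref{lem:sleeve}.
\end{proof}

\section{{\bf Measuring the gaps}}\label{s:measure}

\begin{prop}\label{prop:shadow}
Let $P$ have ends $\Delta_0,\alpha,\beta$, with $\beta$ interior. The
$x$ for which $r_x$ runs through $P$ to the end $\beta$ without
meeting itself form an interval of length $2Y(a,b)$.
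\end{prop}

\begin{proof}
We work in the metric completion of $P$, where $\beta$ is a boundary
geodesic of length $2b$. Let $\delta$ be a shortest arc from
$\Delta_0$ to $\alpha$. At a cusp, lengths are measured from a small
horocycle and $\delta$ is continued into the cusp. Choose the origin
of $x$ so that $\delta$ lies along $r_{\pm\lambda}$.

Cutting along $\delta$ gives an annulus $A$ with convex boundary and
no cone points. One boundary component is $\beta$. The other is a
polygon with sides $\Delta_0,\delta,\alpha,\delta$, in which a cone
point or cusp appears as a vertex. By (C), the universal cover of $A$
is a convex region $\tilde A\subset\HH$, lying between a line
$\tilde\beta$ and an infinite polygon. Fix a lift of $\Delta_0$ in
this polygon. For $|x|\le\lambda$, let $\ell_x$ be the line which
extends the initial segment of $r_x$ from that lift.

\emph{Claim: for $|x|<\lambda$, the ray $r_x$ reaches $\beta$ without
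meeting itself if and only if $\ell_x$ crosses $\tilde\beta$.}

First note a symmetry. The two copies of $\delta$ have equal length,
so the infinite polygon is invariant under reflection in $\ell_0$,
and under reflection in the bisector $\ell'$ of the lift of $\alpha$
at the end of the side on $\ell_\lambda$. The product of these
reflections is the covering translation along $\tilde\beta$. Hence
$\ell_0$ and $\ell'$ are perpendicular to $\tilde\beta$, at distance
$b$ from each other.

Suppose that $\ell_x$ crosses $\tilde\beta$. It does so ahead of
$\Delta_0$ (in the cone case because $|x|<\pi/2$). By convexity the
segment up to the crossing lies in $\tilde A$. The distance to
$\tilde\beta$ strictly decreases along it, and is invariant under the
covering group. So the segment projects to a simple arc.

Conversely, suppose that $r_x$ reaches $\beta$ as a simple arc. A
simple arc between two different ends of a pair of pants is unique up
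to isotopy, so this arc can be isotoped off $\delta$. If it crossed
$\delta$, then (B) would give a geodesic bigon, possibly with a
vertex at $\Delta_0$, or a triangle with two right angles on
$\Delta_0$. Both contradict (GB). So the arc lies in $A$, and its
lift ends on $\tilde\beta$. This proves the claim.

Now use the hyperboloid model, with Lorentz product
$\langle\,,\rangle$. Let $n(x)$ be the unit normal of $\ell_x$,
pointing towards increasing $x$. Let $m(u)$ be the unit normal of the
perpendicular to $\tilde\beta$ at distance $u$ from $\ell_0$, with
$m(0)=n(0)=n$. Both families of lines are pencils, so
\[
n(x)=\Co(x)\,n+\Si(x)\,e,\qquad m(u)=\cosh u\;n+\sinh u\;f,
\]
where $e,f$ are orthogonal to $n$ and $\langle f,f\rangle=-1$. The
endpoints of $\tilde\beta$ are the null vectors $f\pm n$.

The vectors $n(\lambda)$ and $m(b)$ are the normals of $\ell_\lambda$
and $\ell'$ which point out of the part of $\tilde A$ between
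$\ell_0$ and $\ell'$. According to the type of $\alpha$, these two
lines are at distance $|\alpha|/2$, are asymptotic, or meet at the
angle $\varphi/2$. In every case
\begin{equation}\label{eq:inner}
-\cosh a=\langle n(\lambda),m(b)\rangle
=\Co(\lambda)\cosh b+\Si(\lambda)\sinh b\,\langle e,f\rangle .
\end{equation}
The line $\ell_x$ crosses $\tilde\beta$ exactly when the two numbers
\[
\langle n(x),f\pm n\rangle=\Si(x)\langle e,f\rangle\pm\Co(x)
\]
have opposite signs, that is, when $|\Ta(x)\langle e,f\rangle|<1$. By
(\ref{eq:inner}) this says that $|x|<Y(a,b)$.
\end{proof}

\section{{\bf Replacing the Birman--Series theorem by recurrence}}\label{s:rec}

\begin{prop}\label{prop:null}
Almost every ray $r_x$ stops.
\end{prop}

\begin{proof}
Let $E$ be the set of undiscarded $x$ for which $r_x$ never stops.
Stopping is an open condition, so $E$ is measurable. Suppose that $E$
has positive measure.

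\emph{Step 1: the flows near a simple ray.} Call a cone point
\emph{sharp} if its angle $\theta$ is less than $\pi$, and fix a
small disc about it. A chord of this disc which passes at distance
$d>0$ from the centre sweeps out an angle tending to $\pi$ as
$d\to0$. Once that angle exceeds $\theta$, the chord crosses itself.
Hence there is a small $\varepsilon>0$ such that $r_x(t)$ is farther
than $\varepsilon$ from every sharp point, for all $x\in E$ and
$t\ge1$.

Double $M$ along its boundary, if it has any, and remove the sharp
points. The remaining cone points are orbifold points of order two.
So the unit tangent bundle $U$ of the resulting orbifold is a
manifold of finite volume, locally modelled on that of $\HH$. It
carries the geodesic flow $g_\tau$, which preserves volume, and the
stable horocycle flow $h_u$. Both are defined until they run into a
removed point. By the choice of $\varepsilon$, for $x\in E$, $t\ge1$,
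$|u|<\varepsilon$ and all $\tau\ge0$, the right side of the
commutation relation
\begin{equation}\label{eq:comm}
g_\tau h_u\,r_x'(t)=h_{ue^{-\tau}}\,r_x'(t+\tau)
\end{equation}
is defined. As a function of $\tau$ it is an orbit of the geodesic
flow, so the left side is defined too.

\emph{Step 2: some simple ray is dense in an open set.} By Poincar\'e
recurrence, almost every $w\in U$ whose forward orbit is defined is
\emph{recurrent}, that is, $g_{\tau_k}w\to w$ for some
$\tau_k\to\infty$. The map
\[
(x,t,u)\longmapsto h_u\,r_x'(t)
\]
is a local diffeomorphism near
$E\times(1,2)\times(-\varepsilon,\varepsilon)$. Indeed, in $\HH$ the
forward endpoint of $r_x$ moves with nonzero speed in $x$, and
$(t,u)$ are coordinates on the vectors pointing at that endpoint. By
Fubini's theorem there is therefore one ray $r=r_x$, with $x\in E$,
such that $h_u r'(t)$ is recurrent for almost every
$(t,u)\in(1,2)\times(-\varepsilon,\varepsilon)$.

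Let $\Omega\subset U$ be the closed set of accumulation points of
$r'(t)$ as $t\to\infty$. By (\ref{eq:comm}), $\Omega$ contains every
recurrent $h_u r'(t)$. So it contains all of
\[
V=\{h_u r'(t): 1<t<2,\ |u|<\varepsilon\}.
\]
Near $(t,u)=(\frac32,0)$, the base points of these vectors
parametrize an open neighbourhood $D$ of $r(\frac32)$. Every point of
$D$ is an accumulation point of $r$.

\emph{Step 3: this is impossible.} Since $r'(\frac32)\in\Omega$,
there is $t_1>2$ with $r'(t_1)$ very close to $r'(\frac32)$. Then
$r(t_1)$ is the base point of some $w=h_u r'(t_0)\in V$ close to
$r'(t_1)$. If $w\ne r'(t_1)$, the two vectors are transverse, and the
later passages of $r$ which accumulate on $w$ cross $r$ near
$r(t_1)$. But $r$ is simple. Hence $r'(t_1)=h_u r'(t_0)$.

Put $p=t_1-t_0>0$. Then (\ref{eq:comm}) gives
\[
d\bigl(r(t+p),r(t)\bigr)\le\varepsilon e^{t_0-t}\qquad(t\ge t_0).
\]
So the arcs $r|_{[t_0+kp,\,t_0+(k+1)p]}$ converge uniformly, as
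$k\to\infty$, to a curve of length at most $p$. This curve contains
all accumulation points of $r$, and hence the open set $D$. This is
a contradiction.
\end{proof}

\section{{\bf Proof of the theorem}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each embedded pair of pants $P$ with end $\Delta_0$, let $X_P$ be
the set of $x$ for which $r_x$ stops and $P$ contains $\Gamma_x$. By
Propositions \ref{prop:unique} and \ref{prop:null}, the sets $X_P$
partition $\mathbf R/L\mathbf Z$ up to a null set.

A stopped ray fails to be contained in $P$ exactly when it runs
through $P$, without meeting itself, to an interior end. Proposition
\ref{prop:shadow} therefore gives the measure of $X_P$ as
\[
L-2Y(a,b)-2Y(b,a)\qquad\text{or}\qquad L-2Y(a,b),
\]
according as $\alpha$ is interior or not. By Lemma \ref{lem:alg} and
(\ref{eq:gap}), this is $2\Gap(\Delta_0;\alpha,\beta)$ in both cases.
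These measures are positive, so there are countably many $P$, and
their sum is $L$.
\end{proof}

\begin{rmk}
In \cite{TWZ} the Weierstrass identities and the genus two identity
are deduced by applying Theorem \ref{thm:main} to a quotient by an
involution. Those deductions apply unchanged, since we have allowed
the angle $\pi$. So does the extension to a torus with one cone point
of any angle $\theta<2\pi$. Its quotient by the elliptic involution
is a sphere with cone angles $\theta/2,\pi,\pi,\pi$. Taking
$\Delta_0$ to be the first of these, each simple closed geodesic
$\gamma$ of the torus gives one pair of pants, with $a=i\pi/2$ and
$b=|\gamma|/2$. The gaps
\[
\frac\theta4-\tan^{-1}\Bigl(\tan\frac\theta4\,\tanh\frac{|\gamma|}2\Bigr)
=\tan^{-1}\frac{\sin\frac\theta2}{\cos\frac\theta2+\exp|\gamma|}
\]
then add up to $\theta/4$.
\end{rmk}

\section{{\bf The identity in terms of complex lengths}}\label{s:complex}

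The complex form \cite[Theorem 1.16]{TWZ} also follows, and its
absolute convergence needs no counting of geodesics. The formula
below is the one in \cite{TWZ}, divided by $i$ when $\Delta_0$ is a
cone point. Inverse functions take their principal values.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main},
\[
\sum G(a,b)+{\sum}'\,Y(b,a)=\frac L2 .
\]
The first sum is over the same pairs as before, and the second is
over those in which $\alpha$ is a geometric boundary component. Both
converge absolutely.
\end{cor}

\begin{proof}
Let $a$ move from $0$ to $i\varphi/2$ along the imaginary axis. The
argument of $\Ta^{-1}$ in $G(a,b)$ stays in the open unit disc. The
one in $Y(a,b)$ is real, and lies in $(0,1)$ if $\Ta=\tanh$. The one
in $Y(b,a)$ is imaginary, and has modulus less than $1$ if
$\Ta=\tan$. No branch cut is met, so Lemma \ref{lem:alg} persists by
analytic continuation. Thus $\Gap=G(a,b)+Y(b,a)$ whenever $\alpha$ is
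a geometric boundary component, and only the convergence remains to
be proved.

The terms with $\alpha$ interior are terms of the positive series in
Theorem \ref{thm:main}. Fix a geometric boundary component $\alpha$.
As $b\to\infty$, both $G(a,b)$ and $Y(b,a)$ are $O(e^{-b})$, so it
suffices to show that $\sum_\beta e^{-b}<\infty$. If $\cosh a>0$,
then $\lambda-Y(a,b)$ is positive and continuous for $b\ge0$, and is
asymptotic to $2\Si(\lambda)\cosh a\;e^{-b}$. It is therefore at
least a positive constant times $e^{-b}$, and Theorem \ref{thm:main}
gives the convergence. If $\cosh a=0$, then $\alpha$ is a cone point
of angle $\pi$ and $\Delta_0$ is not. The same argument then applies
with $\alpha$ and $\Delta_0$ exchanged.
\end{proof}

\end{document}
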